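\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,cite}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{\bf KP line solitons, crossing brackets and Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen showed that, in the tropical approximation, a generic tree-shaped
line soliton solution of the KP-II equation runs through a maximal chain of a Tamari lattice.
We give a short and self-contained proof. Lagrange's interpolation formula shows that two soliton
branches with interlacing indices can only occur on opposite sides of a certain critical time.
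Since any two different binary trees contain such a pair of branches, this determines the whole
evolution, and no analysis of the transition events is needed.
The argument also applies when critical times coincide.
\end{abstract}

\section{Introduction}
The line soliton solutions of the Kadomtsev-Petviashvili (KP) II equation form networks in the
plane which change their shape in the course of time (see \cite{BC06,Koda10,KW14}, for example).
For the simplest class of solutions the network is a tree. Dimakis and M\"uller-Hoissen
\cite[Theorem~3.5]{DMH11} proved that, if no two ``critical times'' coincide, the successive trees
form a maximal chain in a Tamari lattice. In this work we derive their theorem from a single
linear relation among four phases.

The proof in \cite{DMH11}, extended and refined in \cite{DMH12}, follows the points where three
phases are equal. It orders these points, decides which of them are visible for large $|t|$, and
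examines a neighborhood of each event where four phases meet. Another route passes to the dual
picture, a regular triangulation of a polygon inscribed in a parabola \cite{KK18}. One can then
invoke the theory of secondary polytopes \cite{GKZ94,DRS10}, which has been generalized and
applied to KP solitons in \cite{GPW22}, or Rambau's correspondence between maximal Tamari chains
and triangulations of three-dimensional cyclic polytopes \cite{Ramb97} (see also
\cite{Will20}). The work then lies in the structure theorems that are invoked.
We need none of these, and we do not follow the tree through a transition. Instead we compare
the trees at two separate times and ask which of their branches can interlace.

The ingredients are classical. The linear relation (\ref{identity}) expresses the affine dependence of four
points on a parabola, and its sign is the usual test that selects a diagonal of a quadrilateral in
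a regular triangulation \cite{DRS10}. Comparing two triangulations via their crossing
diagonals is the idea behind the second Stasheff-Tamari order of Edelman and Reiner \cite{ER96}
(see also \cite{OT12,Will20b}). The reading of a soliton graph as a process in the variable $y$ is
taken from \cite{DMH11}, and it is an instance of the description of bracketings by colliding
particles (see e.g. \cite{BLS24}). Our contribution is the observation that the sign test alone,
used as a necessary condition at two different times, proves the theorem.

The elements of the Tamari lattice $\bbT_{M-1}$ \cite{Tama62,HT72} are the binary bracketings of a
word $a_1 a_2 \cdots a_M$ or, equivalently, the planar rooted binary trees with $M$ leaves. The order
is generated by the \emph{right rotations} $(AB)C \to A(BC)$, applied to any bracketed subword.
These are its covering relations. The least element is the \emph{left comb}
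$(\cdots((a_1a_2)a_3)\cdots)a_M$ and the greatest is the \emph{right comb}
$a_1(\cdots(a_{M-1}a_M)\cdots)$. A sequence of right rotations leading from the left comb to the
right comb is therefore a maximal chain.\footnote{This is standard. A proof is included in
Appendix~A for completeness.}

In section~\ref{sec:tree} we derive the linear relation and the tree structure at a fixed time.
Section~\ref{sec:evolution} completes the proof of the theorem. Section~\ref{sec:coincidences}
relaxes its hypothesis, and section~\ref{sec:conclusions} contains some concluding remarks.

\section{Tree structure of the soliton graph at a fixed time}
\label{sec:tree}
We consider the solutions $u = 2\,(\log\tau)_{xx}$ of the KP-II equation
$(-4u_t + u_{xxx} + 6uu_x)_x + 3u_{yy}=0$ with
\begin{equation}
   \tau = \sum_{m=1}^{M+1} e^{\theta_m} \, , \qquad
   \theta_m = p_m \, x + p_m^2 \, y + p_m^3 \, t + c_m \, ,   \label{tau}
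\end{equation}
where $M>1$, and $p_1 < \cdots < p_{M+1}$ and $c_1,\ldots,c_{M+1}$ are real constants.
The tropical approximation replaces $\log\tau$ by
\[
   \Theta = \max\{\theta_1,\ldots,\theta_{M+1}\} \, .
\]
We say that the phase $\theta_m$ \emph{dominates} at a point if $\theta_m = \Theta$ there, so that
ties are allowed. The \emph{soliton graph} at time $t$ is the set of points of the $xy$-plane where at
least two phases dominate. For $i<k$, the segment or half-line along which both $\theta_i$ and $\theta_k$
dominate, if there is one, is called the \emph{branch} $[i,k]$.

With any four indices $i<j<k<l$ we associate, as in \cite{DMH11}, the \emph{critical time}
\[
   t_{ijkl} = - \sum_{m \in I} w_m \, c_m \, , \qquad \text{where} \quad
   I = \{i,j,k,l\} \, , \quad
   w_m = \prod_{n \in I \setminus \{m\}} \frac{1}{p_m - p_n} \; .
\]
A time different from all $t_{ijkl}$ is called \emph{non-critical}.

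\begin{proposition}
\label{prop:sign}
Let $i<j<k<l$. \\
(1) If $\theta_i$ and $\theta_k$ both dominate at some point $(x,y,t)$, then $t \leq t_{ijkl}$. \\
(2) If $\theta_j$ and $\theta_l$ both dominate at some point $(x,y,t)$, then $t \geq t_{ijkl}$. \\
In particular, at a non-critical time no four phases dominate at the same point.
\end{proposition}
\noindent
\textit{Proof:} For a polynomial $f(p)$ of degree at most three, Lagrange's interpolation formula shows that
$\sum_{m \in I} w_m f(p_m)$ is its coefficient of $p^3$. At the given point we choose
$f(p) = t p^3 + y p^2 + x p - \Theta(x,y,t)$ and obtain
\begin{equation}
   \sum_{m \in I} w_m \, (\theta_m - \Theta) = t - t_{ijkl} \; .   \label{identity}
\end{equation}
Here $\theta_m - \Theta \leq 0$, and the weights alternate in sign: $w_i, w_k < 0$ and $w_j, w_l > 0$.
In case (1) only the terms with $m=j,l$ remain, so the sum is $\leq 0$. In case (2) only those with
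$m=i,k$ remain, so the sum is $\geq 0$.
\hfill $\square$
\vskip.2cm

For $1 \leq i<k \leq M+1$, we also write $[i,k]$ for the subword $a_i \cdots a_{k-1}$, and we call it a
\emph{bracket}. A binary tree will be identified with the set of subwords that occur as factors in its
bracketing, including the single letters and the whole word. This set has $2M-1$ elements.
For example, $(a_1a_2)a_3$ consists of $[1,2]$, $[2,3]$, $[3,4]$, $[1,3]$ and $[1,4]$.

\begin{proposition}
\label{prop:tree}
At a non-critical time $t$, the soliton graph is a planar rooted binary tree $T(t)$ with $M$ leaves.
Its brackets are precisely the labels $[i,k]$ of the branches.
\end{proposition}
\noindent
\textit{Proof:} We have $\theta_j - \theta_i = (p_j - p_i)(x - x_{ij}(y))$, where
$x_{ij}(y) = -(p_i+p_j)\,y + \mathrm{const}$. On the horizontal line at height $y$, the phase $\theta_j$
thus dominates on the interval
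\[
   \max_{i<j} \, x_{ij}(y) \, \leq \, x \, \leq \, \min_{k>j} \, x_{jk}(y) \; .
\]
The non-empty intervals cover the line and follow each other in the order of their indices.
For $j=1$ and $j=M+1$ they are half-lines. For any other $j$, the upper bound minus the lower bound is a
minimum of linear functions of $y$ with negative slopes $p_i - p_k$. Hence the $j$-th interval has
positive length below a certain height, shrinks to a point at that height, and is empty above it.

Now we move the line upward. For $y \ll 0$ all intervals are present, and the line meets the branches
$[1,2], \ldots, [M,M+1]$ in this order. The list of branches changes only when an interval, say the $j$-th,
shrinks to a point. Let the $i$-th and the $k$-th interval be its neighbors just below that height. Neither
of them shrinks to the same point, since otherwise four phases would dominate there. So exactly two
branches, $[i,j]$ and $[j,k]$, end at this point, and they merge into the branch $[i,k]$. In terms of
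subwords, this is the multiplication of $a_i \cdots a_{j-1}$ with $a_j \cdots a_{k-1}$.
After $M-1$ such mergers only the root $[1,M+1]$ is left.
\hfill $\square$

\section{Time evolution of the tree}
\label{sec:evolution}
We say that two brackets \emph{cross} if they are of the form $[i,k]$ and $[j,l]$ with $i<j<k<l$.
The next proposition is a familiar fact about bracketings and does not involve solitons.

\begin{proposition}
\label{prop:cross}
Let $T$ and $T'$ be binary trees with $M$ leaves. \\
(1) Every bracket not in $T$ crosses a bracket of $T$. In particular, if no bracket of $T'$ crosses a
bracket of $T$, then $T'=T$. \\
(2) If $[i,k] \in T$ and $[j,l] \in T'$, with $i<j<k<l$, form the only crossing pair, then $T'$ is
obtained from $T$ by a right rotation, which replaces $[i,k]$ by $[j,l]$.
\end{proposition}
\noindent
\textit{Proof:} (1) Let $[i,k] \notin T$, and let $[r,s]$ be the shortest bracket of $T$ that contains it
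as a subword. Then $[r,s]$ is a product of two brackets $[r,j], [j,s] \in T$, and $i<j<k$ by minimality.
If $r<i$, then $[r,j]$ crosses $[i,k]$. Otherwise $k<s$, and $[j,s]$ crosses $[i,k]$.

(2) By (1), applied to both trees, they agree apart from $[i,k]$ and $[j,l]$. Erasing the parentheses
around $[i,k]$ in $T$ leaves a product $ABC$ of three factors, which can only be completed to
$(AB)C$ or to $A(BC)$. Since $i<j$, the first occurs in $T$ and the second in $T'$.
\hfill $\square$
\vskip.2cm

Let $t<t'$ be non-critical and $i<j<k<l$. By Proposition~\ref{prop:sign}, we cannot have
$[j,l] \in T(t)$ and $[i,k] \in T(t')$, since this would give $t' \leq t_{ijkl} \leq t$. Thus, again by
Proposition~\ref{prop:sign}, \emph{every} crossing between a bracket of $T(t)$ and a bracket of $T(t')$
has the form
\begin{equation}
   [i,k] \in T(t) \, , \quad [j,l] \in T(t') \, , \qquad i<j<k<l \, , \qquad t < t_{ijkl} < t' \; .
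   \label{crossing}
\end{equation}
This yields the theorem of Dimakis and M\"uller-Hoissen.

\begin{theorem}
\label{thm:main}
Let the critical times of the solution (\ref{tau}) be pairwise different. Then the trees $T(t)$, in the
order of their appearance, form a maximal chain in $\bbT_{M-1}$.
\end{theorem}
\noindent
\textit{Proof:} If there is no critical time between $t$ and $t'$, then (\ref{crossing}) allows no crossing,
and $T(t) = T(t')$ by Proposition~\ref{prop:cross}. If there is exactly one, then (\ref{crossing}) allows
at most one crossing pair, so the tree stays the same or undergoes a single right rotation.

Let $t$ be smaller than all critical times. A bracket $[j,l] \in T(t)$ with $j>1$ and $l>j+1$ would
imply $t \geq t_{1,j,j+1,l}$, by Proposition~\ref{prop:sign}. So all brackets other than single letters
begin with $a_1$, and $T(t)$ is the left comb. Let $t$ be greater than all critical times. A bracket
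$[i,k] \in T(t)$ with $k>i+1$ and $k<M+1$ would imply $t \leq t_{i,i+1,k,M+1}$. So all brackets other
than single letters end with $a_M$, and $T(t)$ is the right comb.
\hfill $\square$
\vskip.2cm

The proof also tells us how to compute the chain. A bracket $[i,k]$ cannot survive the time $t_{ijkl}$, and
in its absence nothing can happen at that time. So we start with the left comb, go through the critical
times in increasing order, and at $t_{ijkl}$ replace $[i,k]$ by $[j,l]$ if $[i,k]$ is present.

\begin{example}
Let $M=4$ and $c_m = s \, p_m^4$ with a constant $s \neq 0$, so that $t_{ijkl} = -s\,(p_i+p_j+p_k+p_l)$.
We omit the single letters and the whole word, and we write $ik$ for $[i,k]$. If $s<0$, then
$t_{1234} < t_{1235} < t_{1245} < t_{1345} < t_{2345}$, and the above rule gives
\[
   \{13,14\} \xrightarrow{\,t_{1234}\,} \{24,14\} \xrightarrow{\,t_{1245}\,} \{24,25\}
   \xrightarrow{\,t_{2345}\,} \{35,25\} \; .
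\]
If $s>0$, the order of the critical times is reversed and we find
\[
   \{13,14\} \xrightarrow{\,t_{1345}\,} \{13,35\} \xrightarrow{\,t_{1235}\,} \{25,35\} \; .
\]
These are the two sides of the pentagon $\bbT_3$, in agreement with \cite[section~3.2]{DMH11}.
\end{example}

\section{On coincidences of critical times}
\label{sec:coincidences}
A critical time $t_{ijkl}$ is called \emph{visible} if $\theta_i,\theta_j,\theta_k,\theta_l$ all dominate at
some point. Only coincidences among these have to be excluded.

\begin{proposition}
\label{prop:visible}
Theorem~\ref{thm:main} remains true if only the visible critical times are assumed to be pairwise different.
\end{proposition}
\noindent
\textit{Proof:} The hypothesis was only used to bound the number of crossing pairs. Let $t<t'$ be
non-critical, with a single critical value $t_0$ in between, and consider a crossing (\ref{crossing}).
Then $t_{ijkl} = t_0$, and the branch $[i,k]$ exists at all times in $[t,t_0)$. The points of $\bbR^3$ where
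$\theta_i$ and $\theta_k$ both dominate form a convex polyhedron, whose projection to the $t$-axis is
therefore closed. So both phases dominate at some point with time coordinate $t_0$. There (\ref{identity}) reads
$w_j (\theta_j - \Theta) + w_l (\theta_l - \Theta) = 0$, which forces $\theta_j = \theta_l = \Theta$.
Hence $t_{ijkl}$ is visible, and again there is at most one crossing pair.
\hfill $\square$
\vskip.2cm

Without any hypothesis we still obtain a chain from the left comb to the right comb, though it may skip
some steps (cf. the footnote to \cite[Theorem~3.5]{DMH11}).

\begin{proposition}
For any solution (\ref{tau}) and any non-critical times $t<t'$, we have $T(t) \leq T(t')$ in $\bbT_{M-1}$.
\end{proposition}
\noindent
\textit{Proof:} The critical times are pairwise different linear forms in $c_1,\ldots,c_{M+1}$, since each
involves exactly its own four constants. A small generic change of the constants therefore separates them,
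without moving any of them onto or past $t$ or $t'$. By Proposition~\ref{prop:sign}, a crossing between the
old and the new tree at time $t$ would put $t$ on different sides of the old and the new value of some
$t_{ijkl}$. So $T(t)$ is unchanged, by Proposition~\ref{prop:cross}, and the same holds for $T(t')$.
Now Theorem~\ref{thm:main} applies.
\hfill $\square$

\section{Summary and conclusions}
\label{sec:conclusions}
The time dependence of the soliton graph entered the proof only through the relation (\ref{identity}).
Its alternating signs account for the binary branching, for the constancy of the tree between critical
times, for the type and the direction of each transition, and for the two asymptotic trees.
We never had to locate a node of the tree or to show that a particular branch is visible. It was enough
to know which branches are \emph{excluded}, because a binary tree is a maximal set of non-crossing brackets.
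The converse question, which maximal chains are realized by solitons, is answered in \cite{DMH11} for
$M \leq 5$ and has not been addressed here.

\appendix
\section*{Appendix A: Rotations and maximal chains}
We verify that a sequence of right rotations from the left comb to the right comb is a maximal chain,
using the bracketing functions of Huang and Tamari \cite{HT72}. For a tree $T$ and $m=1,\ldots,M$, let
$r_m(T)$ be the largest $n$ with $[m,n] \in T$. A right rotation $(AB)C \to A(BC)$, with $A=[i,j]$,
$B=[j,k]$ and $C=[k,l]$, raises $r_j$ from $k$ to $l$ and leaves all other $r_m$ unchanged. It is
determined by $T$ and $j$, since $B=[j,r_j(T)]$, and $AB$ and $(AB)C$ are the next two brackets of $T$
that contain $B$.

Let $T \to T'$ be this rotation, and let $T \to S$ be any right rotation with $S \leq T'$. Then
$r_m(T) \leq r_m(S) \leq r_m(T')$ for all $m$. So $T \to S$ also raises $r_j$, and hence $S=T'$.
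It follows that no tree lies strictly between $T$ and $T'$. Finally, the left comb contains no subword
$A(BC)$ and the right comb no subword $(AB)C$, so the chain cannot be extended at either end.

\begin{thebibliography}{99}
\small

\bibitem{BC06}
G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev-Petviashvili II equation,
\textit{J. Math. Phys.} \textbf{47} (2006) 033514.

\bibitem{Koda10}
Y. Kodama, KP solitons in shallow water, \textit{J. Phys. A: Math. Theor.} \textbf{43} (2010) 434004.

\bibitem{KW14}
Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian,
\textit{Invent. Math.} \textbf{198} (2014) 637--699.

\bibitem{DMH11}
A. Dimakis and F. M\"uller-Hoissen, KP line solitons and Tamari lattices,
\textit{J. Phys. A: Math. Theor.} \textbf{44} (2011) 025203, arXiv:1009.1886.

\bibitem{DMH12}
A. Dimakis and F. M\"uller-Hoissen, KP solitons, higher Bruhat and Tamari orders, in
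\textit{Associahedra, Tamari Lattices and Related Structures}, Progress in Mathematics \textbf{299},
Birkh\"auser, 2012, arXiv:1110.3507.

\bibitem{KK18}
R. Karpman and Y. Kodama, Triangulations and soliton graphs for totally positive Grassmannian,
arXiv:1808.01587.

\bibitem{GKZ94}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\textit{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994, Chapter~7.

\bibitem{DRS10}
J. A. De Loera, J. Rambau and F. Santos,
\textit{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{GPW22}
P. Galashin, A. Postnikov and L. Williams, Higher secondary polytopes and regular plabic graphs,
arXiv:1909.05435.

\bibitem{Ramb97}
J. Rambau, Triangulations of cyclic polytopes and higher Bruhat orders,
\textit{Mathematika} \textbf{44} (1997) 162--194.

\bibitem{Will20}
N. J. Williams, The first higher Stasheff-Tamari orders are quotients of the higher Bruhat orders,
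arXiv:2012.10371.

\bibitem{ER96}
P. H. Edelman and V. Reiner, The higher Stasheff-Tamari posets,
\textit{Mathematika} \textbf{43} (1996) 127--154.

\bibitem{OT12}
S. Oppermann and H. Thomas, Higher-dimensional cluster combinatorics and representation theory,
\textit{J. Eur. Math. Soc.} \textbf{14} (2012) 1679--1737.

\bibitem{Will20b}
N. J. Williams, New interpretations of the higher Stasheff-Tamari orders, arXiv:2007.12664.

\bibitem{BLS24}
A. E. Black, N. L\"utjeharms and R. Sanyal, From linear programming to colliding particles,
arXiv:2405.08506.

\bibitem{Tama62}
D. Tamari, The algebra of bracketings and their enumeration,
\textit{Nieuw Arch. Wisk.} \textbf{10} (1962) 131--146.

\bibitem{HT72}
S. Huang and D. Tamari, Problems of associativity: a simple proof for the lattice property of systems
ordered by a semi-associative law, \textit{J. Combin. Theory Ser. A} \textbf{13} (1972) 7--13.

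\end{thebibliography}

\end{document}
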